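\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{times}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Equivariant spectral triples on $\kappa$-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

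\begin{document}
\maketitle

\begin{abstract}
We determine the spectral geometries on $\kappa$-Minkowski space that are equivariant under its full quantum symmetry, in every dimension $d\geq2$. In Euclidean signature we obtain an equivariant regular spectral triple with the correct classical limit. It generates $K$-homology, has a real structure up to smoothing operators, and gives the invariant twisted trace as a residue. We prove that every equivariant twisted spectral triple has trivial twist and that none is finitely summable, and we classify those of finite multiplicity. In Lorentzian signature we prove that spinor and tensor fields carry no $\kappa$-Poincar\'e equivariant spectral triple, twisted or not.
\end{abstract}

\section{Introduction}

The coordinates of $d$-dimensional $\kappa$-Minkowski space satisfy
\be\label{rel}
[x_0,x_j]=\tfrac{i}{\kappa}\,x_j,\qquad [x_j,x_k]=0,\qquad j,k=1,\dots,d-1 .
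\ee
No metric enters these relations. It is supplied by the action of a Hopf algebra, either the $\kappa$-Poincar\'e algebra \cite{LRNT,MR} or its Euclidean counterpart. Durhuus and Sitarz \cite{DS} realized \eqref{rel}, for $d=2$, by a star product on a space $\CB$ of Schwartz functions, and showed that $\CB$ carries an action of the $\kappa$-Poincar\'e algebra and an invariant twisted trace. They posed the problem of finding the equivariant representations of $\CB$ and the equivariant Dirac operators. They also suggested that twisted spectral triples, in the sense of \cite{CM}, might succeed where ordinary ones had failed. The object of this paper is to answer these questions in all dimensions and both signatures.

It is useful to keep the commutative case in view. By the Stone--von Neumann theorem, a translation covariant representation of $C_0(\R^d)$ acts on functions of momentum with values in a Hilbert space $V$. Rotations act through a representation $\nu$ on $V$. An invariant operator is multiplication by a function $c$ with $c(kp)=\nu(k)c(p)\nu(k)^{-1}$, and its commutator with a plane wave of momentum $q$ is governed by $c(p+q)-c(p)$. For the Dirac operator $c(p)=\gamma^\mu p_\mu$ this difference is bounded in either signature. For finite $\kappa$ momentum space is hyperbolic space or half of de Sitter space, and we shall see that the two behave very differently.

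A Dirac operator $\CD$ with the full quantum symmetry has long been known \cite{NST,Bib}. D'Andrea \cite{DA} showed, in the Euclidean plane, that its commutators with the algebra are unbounded. Spectral triples without the full symmetry were constructed in \cite{DA,IMS}, and an obstruction to finite summability for a compactified model was found in \cite{IMSS}. Matassa \cite{Mat1,Mat2} constructed twisted triples which are equivariant under the momenta and have dimension $d$ relative to a weight. A Lorentzian twisted triple built from the momenta appears in \cite{FHMW}. To our knowledge it has remained open whether any spectral triple, twisted or not, is equivariant under the whole Hopf algebra.

We assume throughout that the momenta act as commuting self-adjoint operators. The results are the following.
\begin{itemize}
\item[a)] Every equivariant representation of $\CB$ is the regular representation tensored with a representation $V$ of the rotation or Lorentz algebra (Theorem~\ref{reps}).
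\item[b)] In Euclidean signature, $D=\kappa\arsinh(\CD/\kappa)$ defines an equivariant regular spectral triple which generates $K$-homology. It has a real structure of $KO$-dimension $d$ up to smoothing operators (Theorems~\ref{exist} and \ref{real}).
\item[c)] In Euclidean signature, the twist of an equivariant twisted spectral triple on $\CB$ is always the identity. No such triple is finitely summable, even relative to a modular weight. For $\dim V<\infty$ all of them can be listed (Theorem~\ref{rigid}).
\item[d)] In Lorentzian signature, there is no equivariant spectral triple, twisted or not, when $V$ is a finite-dimensional spinor or tensor representation, or a unitary one. In the former case boundedness of the twisted commutators alone excludes every deformation of the Dirac operator (Theorem~\ref{lorentz}).
\end{itemize}
In c) and d) no formula is assumed for the operator or for the twist.

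The operator in b) has several antecedents. In momentum space it is Kasparov's dual Dirac element \cite{Kas}, and we take its $K$-theoretic properties from his work. Spectral triples on group algebras defined by lengths go back to Connes \cite{Co}, as does the use of volume growth to exclude finite summability. Nontrivial Kasparov modules from actions on nonpositively curved spaces are studied by Masters \cite{Mas}. The passage from $\CD$ to $D$ is a logarithmic dampening of the kind considered in \cite{GMR}, and the Lorentzian analogue of $D$ was proposed as a wave operator in \cite{FR}. What is new in b) is that this operator solves the equivariance problem, together with the real structure. The main results are c) and d). They are proved by moving to infinity in momentum space, where a twisted Leibniz rule forces a growing symbol to resemble a character of the momentum group.

In Section~\ref{sec:2} we classify the representations. Section~\ref{sec:3} treats the Euclidean Dirac operator, Section~\ref{sec:4} twisted commutators, and Section~\ref{sec:5} the Lorentzian case and the classical limit. Section~\ref{sec:6} concludes, and some computations are placed in an appendix.

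\section{Equivariant representations}\label{sec:2}

\subsection{The algebra and its symmetries}

We put $n=d-1$, and $\kappa=1$ until Section~\ref{kappa}. The momentum group $G$ consists of the pairs $(y,b)$, where $y=e^{-a}$, $a\in\R$, $b\in\R^n$, with product
$$
(y,b)(y',b')=(yy',\,b+yb')
$$
and unit $o=(1,0)$. The measure $dg=da\,db$ is right invariant, $d\mu=y^{-n}dg$ is left invariant, and inversion interchanges them.

Let $\CB$ be the space of Schwartz functions of $(a,b)$ with compact support in $a$. Its product is convolution of the measures $f\,dg$, and $f^*(g)=y^{-n}\bar f(g^{-1})$. The Fourier transform $\hat f(x)=\int f\,e^{i(ax_0+b\cdot\vec x)}dg$ identifies $\CB$ with the star product algebra of \cite{DS,Mat2}. The twisted trace is $\omega(f)=\int\hat f\,dx=(2\pi)^df(o)$, so that
\be\label{omega}
\omega(ff^*)=(2\pi)^d\int|f|^2dg .
\ee

The hyperbolic metric $y^{-2}(dy^2+db^2)$ is left invariant and has volume element $\mu$. The distance $r$ from $o$ satisfies $\cosh r=(1+y^2+|b|^2)/2y$ and $r(g^{-1})=r(g)$. Every $f\in\CB$ is $O(e^{-mr})$ for all $m$. In both signatures, balls and Lipschitz conditions refer to this metric, and $\Omega_R$ is the closed ball of radius $R$ about $o$. For a ball $\Omega$ we write
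$$
\|u\|_\Omega^2=\frac1{\mu(\Omega)}\int_\Omega\|u\|^2d\mu .
$$
Since $x\Omega_1$ is the unit ball about $x$, Fubini's theorem gives
\be\label{fubini}
\int\|u\|^2d\mu=\int\|u(x\,\cdot)\|_{\Omega_1}^2\,d\mu(x).
\ee

Let $\epsilon=1$ in the Euclidean and $\epsilon=-1$ in the Lorentzian case. The functions
$$
s=\frac{1+y^2+\epsilon|b|^2}{2y},\qquad p_0=\frac1y-s,\qquad p_j=\frac{b_j}{y}
$$
identify $G$ with the part $s+p_0>0$ of the quadric $s^2=1+p_0^2+\epsilon\sum_jp_j^2$. With $\partial_j=\partial/\partial b_j$, define the vector fields
$$
N_i=\tfrac12\big(|b|^2+\epsilon(y^2-1)\big)\partial_i-b_i(y\partial_y+b\cdot\partial),\qquad M_{ij}=b_j\partial_i-b_i\partial_j .
$$
They vanish at $o$, preserve $\mu$ and $s$, and act linearly on $p$. In particular
\be\label{linear}
N_ip_0=p_i,\qquad N_ip_j=-\epsilon\,\delta_{ij}\,p_0 .
\ee
Their span $\kk$ is $\mathfrak{so}(d)$ for $\epsilon=1$ and $\mathfrak{so}(1,n)$ for $\epsilon=-1$.

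The Hopf algebra $\CP^\epsilon$ of \cite{MR} is generated by $\kk$ and the commuting functions $E=a$, $P_j=b_j$, $\CE^{\pm1}=y^{\pm1}$, with $[X,\phi]=X\phi$ for $X\in\kk$. The generators $E$ and $M_{ij}$ are primitive, $\CE$ is grouplike, and
$$
\triangle P_j=P_j\otimes1+\CE\otimes P_j,\qquad
\triangle N_i=N_i\otimes1+\CE\otimes N_i+\sum_jP_j\otimes M_{ij}.
$$
The momenta are self-adjoint, $X^*=-X$, and $s$ is the mass Casimir. On $\CB$ the momenta act by multiplication, while $M_{ij}\triangleright f=M_{ij}f$ and $N_i\triangleright f=N_if-nb_if$. For $d=2$ and $\epsilon=-1$ this is the Fourier transform of the action in \cite{DS}.

\subsection{Classification of the representations}

Let $\pi(f)=\int f(h)U(h)\,dh$, where $U$ is a unitary representation of $G$ on a separable Hilbert space $\CH$. Covariance under the momenta means that they have a joint spectral measure $Q$ on $G$ with $U(h)Q(Z)U(h)^{-1}=Q(hZ)$. This is the integrated form of their Leibniz rules. By Mackey's theorem \cite{Mac}, every such pair is equivalent to
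$$
\CH={\rm L}^2(G,\mu;V),\qquad (U(h)\psi)(g)=\psi(h^{-1}g),\qquad Q(Z)\psi=1_Z\psi ,
$$
for some Hilbert space $V$, which we assume nonzero. We call $\dim V$ the multiplicity.

\begin{definition}
An equivariant representation consists of these data, a dense subspace $V_0\subseteq V$, and a representation $\rho$ of $\CP^\epsilon$ on the algebraic tensor product $\CH_0=C_c^\infty(G)\otimes V_0$ which extends the action of the momenta and satisfies
\be\label{cov}
\rho(u)\pi(f)=\pi(u_{(1)}\triangleright f)\rho(u_{(2)}),\qquad u\in\CP^\epsilon,\quad f\in C_c^\infty(G).
\ee
\end{definition}

Relation \eqref{cov} is the usual one \cite{Sit}. We do not require $\rho(\kk)$ to be skew-symmetric, since Lorentzian spinors must be allowed.

\begin{theorem}\label{reps}
The equivariant representations are exactly those of the form
\be\label{rho}
\rho(M_{ij})=M_{ij}+\nu(M_{ij}),\qquad
\rho(N_i)=N_i+y\,\nu(N_i)+\sum_jb_j\,\nu(M_{ij}),
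\ee
where $\nu$ is a representation of $\kk$ on $V_0$. Moreover, $\rho$ is a $*$-representation if and only if $\nu$ is skew-symmetric.
\end{theorem}

\begin{proof}
The case $\nu=0$ is checked in the appendix. Denote this representation on $C_c^\infty(G)$ by $\rho_0$. A general $\nu$ extends to $\CP^\epsilon$ by evaluating functions at $o$. Then \eqref{rho} is $(\rho_0\otimes\nu)\triangle$, which satisfies \eqref{cov} by coassociativity.

Conversely, let $\rho$ be given. For $X\in\kk$ the operator $m_X=\rho(X)-X$ commutes with $a$ and the $b_j$. An element of $\CH_0$ vanishing at $g_0$ can be written as $(a-a(g_0))\psi_0+\sum_j(b_j-b_j(g_0))\psi_j$ with $\psi_0,\psi_j\in\CH_0$. Hence $m_X$ is multiplication by an $\End V_0$-valued function, which is smooth on each vector. Subtracting \eqref{cov} for $\rho_0$ from \eqref{cov} for $\rho$ gives
$$
m_{M_{ij}}(hg)=m_{M_{ij}}(g),\qquad m_{N_i}(hg)=y(h)\,m_{N_i}(g)+\sum_jb_j(h)\,m_{M_{ij}}(g).
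$$
For $g=o$ this is \eqref{rho} with $\nu(X)=m_X(o)$. Since $(\rho(X)\psi)(o)=\nu(X)\psi(o)$, the map $\nu$ is a representation. The last assertion holds because $\kk$ preserves $\mu$.
\end{proof}

We call $\nu$ \emph{unitary} if it is derived from a unitary representation of the simply connected group of $\kk$. In finite multiplicity this just means that $\nu$ is skew-symmetric.

\subsection{Equivariant operators}

From now on we use the variable $z=g^{-1}$ unless stated otherwise. Then $\CH={\rm L}^2(G,dz;V)$, $(U(h)\psi)(z)=\psi(zh)$, and
\be\label{pi}
(\pi(f)\psi)(z)=\int f(h)\psi(zh)\,dh=\int(y^nf)(z^{-1}z')\,\psi(z')\,d\mu(z').
\ee
Two consequences will be used repeatedly. First, $\pi(f)$ commutes with the unitaries $(L_x\psi)(z)=y(x)^{-n/2}\psi(x^{-1}z)$. Second, given balls $\Omega,\Omega'$, choose $f\in C_c^\infty(G)$ with $y^nf=1$ on $\Omega'^{-1}\Omega$. Then
$$
\pi(f)\xi=\int\xi\,d\mu\quad\mbox{on }\Omega',\qquad\mbox{whenever }\mathrm{supp}\,\xi\subseteq\Omega .
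$$
We call such an $f$ an \emph{averaging element} for $(\Omega,\Omega')$.

Let $D$ be a closed, densely defined operator which commutes with $Q$ and whose domain is invariant under $\pi(\CB)$. It is a direct integral of closed operators, $(D\psi)(z)=c(z)\psi(z)$, and we call $c$ its \emph{symbol}. Let $V_1$ consist of the $w\in V$ for which $c(z)w$ is defined almost everywhere and is locally square integrable. If $\xi\in\Dom D$, then applying averaging elements to $1_\Omega\xi$ shows that $\int_\Omega\xi\,d\mu\in V_1$. Thus $V_1$ is dense in $V$.

In finite multiplicity it follows that $c$ is a locally square integrable matrix function. We can then ask that $\rho(X)D\psi=D\rho(X)\psi$ hold as distributions for $\psi\in\CH_0$ and $X\in\kk$. By the chain rule, inversion carries $M_{ij}$ to $M_{ij}$, and it carries $N_i$ at $g=(y,b)$ to
\be\label{inversion}
y\,N_i+\sum_jb_jM_{ij}\qquad\mbox{at }g^{-1}.
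\ee
Comparison with \eqref{rho} shows that the commutation relations are equivalent to
\be\label{inf}
Xc+[\nu(X),c]=0,\qquad X\in\kk .
\ee
In terms of the flow $k_\tau$ of $X$ this reads
\be\label{int}
c(k_\tau z)=e^{-\tau\nu(X)}c(z)\,e^{\tau\nu(X)}
\ee
for almost every $z$ whose trajectory exists up to time $\tau$. In infinite multiplicity we consider only unitary $\nu$ and self-adjoint $D$, for which \eqref{int} still makes sense.

\begin{definition}
An operator $D$ as above is equivariant if \eqref{int} holds. Given any map $\sigma:\CB\to\CB$, we call an equivariant $D$ $\sigma$-admissible if $D\pi(f)-\pi(\sigma f)D$ is bounded on $\Dom D$ for every $f\in\CB$. We call $D$ locally compact if every $\pi(f)$ is compact as a map from $\Dom D\cap\Dom D^*$, normed by $\|\psi\|+\|D\psi\|+\|D^*\psi\|$, to $\CH$. An equivariant $\sigma$-twisted spectral triple is given by a $\sigma$-admissible, locally compact $D$. In Euclidean signature we also require $\nu$ to be unitary and $D$ to be self-adjoint.
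\end{definition}

For self-adjoint $D$, local compactness says that $\pi(f)(D+i)^{-1}$ is compact. In general it is the same condition for $\langle D\rangle=\big(\frac12(D^*D+DD^*)\big)^{1/2}$, which is the usual one in Lorentzian signature, see \cite{FHMW}. The flat Dirac operator satisfies it in both signatures. Ordinary spectral triples are the case $\sigma=\Id$.

\begin{lemma}\label{basic}
Let $f\in\CB$ and let $\phi$ be a measurable function on $G$ whose values are bounded operators on $V$.
\begin{itemize}
\item[a)] The Hilbert--Schmidt norm is $\|\phi\,\pi(f)\|_2^2=\int|f|^2dh\int\tr(\phi^*\phi)\,d\mu$.
\item[b)] $\|\phi\,\pi(f)\|\leq C_f\sup_x\|\phi(x\,\cdot)\|_{\Omega_1}$.
\item[c)] Let $D$ be locally compact, $\Omega$ a ball, $x_j\to\infty$ in $G$, and $w_j\in V$ unit vectors. Then $\|c(x_j\,\cdot)w_j\|_\Omega+\|c(x_j\,\cdot)^*w_j\|_\Omega$ cannot remain bounded.
\end{itemize}
\end{lemma}

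\begin{proof}
a) With respect to $dz'$ the kernel is $\phi(z)f(z^{-1}z')y(z)^{-n}$. Substitute $z'=zh$, $dz'=y(z)^ndh$.

b) By the Cauchy--Schwarz inequality and right invariance of $dz$,
$$
\|\phi\,\pi(f)\psi\|^2\leq\|f\|_1\int dz\,\|\psi(z)\|^2\int|f(h^{-1})|\,\|\phi(zh)\|^2d\mu(h).
$$
Apply \eqref{fubini} to the inner integral. The function $x\mapsto\sup_{h\in x\Omega_1}|f(h^{-1})|$ is $O(e^{-mr})$ for all $m$, and hence $\mu$-integrable.

c) Otherwise the vectors $\xi_j=L_{x_j}1_\Omega\otimes w_j$ are bounded in $\Dom D\cap\Dom D^*$. They tend weakly to $0$ in $\CH$, so $\|\pi(f)\xi_j\|\to0$. But $\|\pi(f)\xi_j\|=\|\pi(f)1_\Omega\|$, which is positive for nonzero $f\geq0$.
\end{proof}

\section{The Euclidean Dirac operator}\label{sec:3}

\subsection{The spectral triple}

In this section $\epsilon=1$, so that $s=\cosh r$, $|p|=\sinh r$, and $\kk$ generates the rotations about $o$. Let $V$ be the spinor module, with Hermitian generators $\gamma^0,\dots,\gamma^n$, and put
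$$
\nu(N_i)=-\tfrac12\gamma^0\gamma^i,\qquad \nu(M_{ij})=-\tfrac12\gamma^i\gamma^j\quad(i\neq j).
$$
By \eqref{linear}, the symbol $-\gamma(p)=-\gamma^\mu p_\mu$ satisfies \eqref{inf}. The corresponding operator is
\be\label{old}
\CD=\gamma^0\big(\sinh E+\tfrac12e^EP^2\big)+\gamma^jP_j ,
\ee
which up to conventions and signature is that of \cite{NST,Bib,DA}. We define
$$
D=\arsinh\CD=\frac{r}{\sinh r}\,\CD,\qquad\mbox{so that}\quad|D|=r .
$$
Every orbit of the rotations meets the line $b=0$. Hence $D$ is the only equivariant operator with continuous symbol that reduces to the undeformed $\gamma^0E$ at $P=0$.

\begin{theorem}\label{exist}
\begin{itemize}
\item[a)] $(\CB,\CH,D)$ is an equivariant regular spectral triple, graded if $d$ is even, and $\|[D,U(h)]\|=r(h)$.
\item[b)] Its class is invertible in $KK^d(C^*(G),\mathbb C)$. In particular it generates $K^d(C^*(G))\cong\mathbb Z$.
\item[c)] For $t>n$, with $C_d=(2\pi)^{-d}\,2^{\lfloor d/2\rfloor}\,n!\,\mathrm{vol}(S^n)$,
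\be\label{heat}
\Tr\big(\pi(f)^*e^{-t|D|}\pi(f)\big)=C_d\,\omega(ff^*)\prod_{j=0}^n\frac1{t-n+2j}\,.
\ee
\end{itemize}
\end{theorem}

\begin{proof}
a) The symbol of $D$ is $c=-\gamma(\ell)$, where $\ell=rp/|p|$ are normal coordinates at $o$. In polar coordinates the metric is $dr^2+\sinh^2r\,d\vartheta^2\geq dr^2+r^2d\vartheta^2$, so $\ell$ is $1$-Lipschitz. The distance from $z$ to $zh$ is $r(h)$. Thus $U(h)$ preserves $\Dom D$, and
$$
[D,U(h)]=\big(c(z)-c(zh)\big)U(h)
$$
has norm at most $r(h)$. Taking $z=o$ gives equality. Integration against $f$ shows that $\pi(f)$ preserves $\Dom D$ and that $[D,\pi(f)]$ is bounded.

Each commutator with $|D|$ multiplies the integrand of $\pi(f)$ or $[D,\pi(f)]$ by $r(z)-r(zh)$, which is bounded by $r(h)$. All iterated commutators are therefore bounded, which is regularity. By Lemma~\ref{basic}\,a), $(D-i)^{-1}\pi(f^*)$ is a norm limit of Hilbert--Schmidt operators. Equivariance holds because $r$ is rotation invariant. For even $d$ the grading is the chirality matrix.

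b) We use the following results of Kasparov \cite[Sections 3.11 and 5]{Kas}. Let a connected amenable Lie group $G$ act properly and transitively by isometries on a complete simply connected manifold of nonpositive curvature. Then Clifford multiplication by $(1+r^2)^{-1/2}r\,dr$ defines an invertible element $\beta\in KK^G(\mathbb C,C_\tau)$, where $C_\tau$ is the algebra of $C_0$-sections of the Clifford bundle. Moreover, descent to crossed products preserves invertibility.

Let $G$ act on itself from the left, and use the variable $g$. The left invariant orthonormal frame $(\partial_a,y\partial_j)$ identifies $C_\tau$ equivariantly with $C_0(G)\otimes\mathrm{Cl}_d$. Since
$$
\partial_as=\sinh a+\tfrac12e^a|b|^2,\qquad y\partial_js=b_j ,
$$
$\CD$ is Clifford multiplication by $ds$, and $D$ by $r\,dr$. Now $C_0(G)\rtimes G$ is the algebra of compact operators on ${\rm L}^2(G)$. After this Morita equivalence, the descent of $\beta$ is the module ${\rm L}^2(G)\otimes\mathrm{Cl}_d$ with the left regular representation and the same multiplication operator. The standard isomorphism $KK(\,\cdot\,,\mathrm{Cl}_d)\cong KK^d(\,\cdot\,,\mathbb C)$ replaces $\mathrm{Cl}_d$ by $V$ and gives $(\CH,\pi,D(1+D^2)^{-1/2})$.

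c) Combine Lemma~\ref{basic}\,a) and \eqref{omega} with the beta integral
$$
\int_0^\infty e^{-tr}\sinh^nr\,dr=n!\prod_{j=0}^n(t-n+2j)^{-1}.
$$
\end{proof}

Thus the twisted trace of \cite{DS} is, up to a constant, the residue of \eqref{heat} at $t=n$, although the commutators are untwisted. Constructions of KMS states from such traces are studied in \cite{GRU}.

\subsection{The real structure}

Let $K$ be the antiunitary charge conjugation matrix of flat space, so that $K\gamma^\mu=-\varsigma\gamma^\mu K$ with $\varsigma=\pm1$. For $z=(y,b)$ set
$$
A(z)=1+y+\gamma^0\gamma^jb_j,\qquad \Sigma(z)=\frac{A(z)}{\sqrt{(1+y)^2+|b|^2}}\,.
$$
The matrix $\Sigma(z)$ is unitary and commutes with $K$ and with the grading. We show in the appendix that
\be\label{Sigma}
\Sigma(z^{-1})=\Sigma(z)^{-1},\qquad\Sigma(z)\,\gamma(p(z))\,\Sigma(z)^{-1}=-\gamma(p(z^{-1})).
\ee
Define an antiunitary operator by
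$$
(J\psi)(z)=y^{-n/2}\,\Sigma(z)^{-1}K\psi(z^{-1}).
$$

\begin{theorem}\label{real}
\begin{itemize}
\item[a)] $J^2$, and the signs with which $J$ commutes with $D$ and with the grading, are those of flat $\R^d$.
\item[b)] $J$ is equivariant in the sense of \cite{Sit}: with $T=J\CE^{-n/2}$ and $S$ the antipode, $T\rho(u)T^{-1}=\rho(S(u)^*)$ on $\CH_0$.
\item[c)] For $f,f'\in\CB$, let $R$ be either of the operators
$$
[\pi(f),J\pi(f')J^{-1}],\qquad[[D,\pi(f)],J\pi(f')J^{-1}].
$$
Then $R$ is compact, and $e^{t|D|}R$ is bounded for every $t<1$.
\end{itemize}
\end{theorem}

\begin{proof}
From \eqref{Sigma} we get $J^2=K^2$ and $J\CD=\varsigma\CD J$. Also $J$ commutes with $r$, and with the grading up to the same sign as $K$. This proves a). Part b) is verified in the appendix.

c) For $k\in G$ we have
$$
U^\circ(k):=JU(k)J^{-1}=W_kL_k,\qquad W_k(z)=\Sigma(z)^{-1}\Sigma(k^{-1}z).
$$
In this proof the constants in $O(\cdot)$ may grow like $e^{m(r(h)+r(k))}$ with $m$ fixed. Call a function of $z$, possibly depending on $k$, \emph{slow} if it is $O(1)$ and its hyperbolic gradient is $O(e^{-r(z)})$. Slow functions are stable under sums, products and the substitution $z\mapsto k^{-1}z$. Integration along the geodesic from $z$ to $zh$ shows that a slow $\phi$ satisfies
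\be\label{slow}
\phi(zh)-\phi(z)=O(e^{-r(z)}).
\ee

A bounded function whose Euclidean gradient in $(y,b)$ is $O((1+y^2+|b|^2)^{-1})$ is slow. This applies to $A^{-1}$ and to
$$
\frac ps=\frac{(1-y^2-|b|^2,\,2b)}{1+y^2+|b|^2},
$$
and hence to $\Theta=-\gamma(p)/s$. By the hyperbolic law of cosines, $s(k^{-1}z)/s(z)=s(k)-p(k)\cdot p(z)/s(z)$. This function is slow and at least $e^{-r(k)}$, so its logarithm is slow. Finally, $y(k)A(k^{-1}z)-A(z)$ does not depend on $z$. Hence $B_k=y(k)A(z)^{-1}A(k^{-1}z)$ is slow, and
$$
B_k^*B_k=y(k)\,\frac{s(k^{-1}z)+1}{s(z)+1}\geq e^{-2r(k)} .
$$
It follows that $W_k=B_k(B_k^*B_k)^{-1/2}$ is slow.

Each operator below is a matrix function times a product of translations. Call it \emph{small} if that function is $O((1+r)e^{-r})$. By \eqref{slow}, both $[U(h),U^\circ(k)]$ and its commutator with $D$ are small. With $\lambda=\log2s$ we have $D-\lambda\Theta=O((1+r)e^{-2r})$, and so, up to a small term,
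$$
[D,U^\circ(k)]=[\lambda,U^\circ(k)]\,\Theta+\varsigma\,\lambda\,J[\Theta,U(k)]J^{-1}.
$$
The last term is small by \eqref{slow}. The first is a slow function times $L_k$, so its commutator with $U(h)$ is small. The Jacobi identity now shows that $[[D,U(h)],U^\circ(k)]$ is small.

Integrating against $f(h)\overline{f'(k)}$ proves that $e^{t|D|}R$ is bounded. For every ball $\Omega$ the operator $1_\Omega R$ is Hilbert--Schmidt, by the kernel computation of Lemma~\ref{basic}\,a) for fixed $k$. Hence $R$ is compact.
\end{proof}

The commutant and first order conditions thus hold up to smoothing operators, as they do for $SU_q(2)$ in \cite{DLSSV}.

\section{Twisted commutators}\label{sec:4}

\subsection{The symbol at infinity}

In this subsection the signature is arbitrary. Let $D$ be $\sigma$-admissible. Conjugation by $L_x^{-1}$ fixes $\pi$ and replaces $c$ by $c(x\,\cdot)$. Hence, for $w\in V_1$ and any bounded scalar function $\psi$ of compact support,
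\be\label{key}
\big\|(\pi(f)\psi)\,c(x\,\cdot)w-\pi(\sigma f)\big(\psi\,c(x\,\cdot)w\big)\big\|\leq C_f\|\psi\|\,\|w\|,
\ee
with $C_f$ independent of $x$. Let $\CM$ be the set of functions
$$
u(z)=\langle v,c(xz)w\rangle,\qquad x\in G,\quad v\in V,\quad w\in V_1,\quad\|v\|=\|w\|=1 .
$$

\begin{lemma}\label{blowup}
Suppose that $u_j\in\CM$ and $\|u_j\|_\Omega\to\infty$ for some ball $\Omega$. Then there is a $\theta\in\mathbb C$ such that $\sigma f=y^{-\theta}f$ for all $f\in\CB$. Moreover, a subsequence of $u_j/\|u_j\|_\Omega$ converges in ${\rm L}^2_{\rm loc}$ to a nonzero multiple of $y^\theta$.
\end{lemma}

\begin{proof}
Put $\tilde u_j=u_j/\|u_j\|_\Omega$. By \eqref{key},
\be\label{limit}
\tilde u_j\,\pi(f)\psi-\pi(\sigma f)(\tilde u_j\psi)\to0\quad\mbox{in }{\rm L}^2 .
\ee
Given a ball $\Omega'$, take $\psi=1_\Omega/\mu(\Omega)$ and an averaging element $f$ for $(\Omega,\Omega')$. Then $\tilde u_j-\pi(\sigma f)(\tilde u_j\psi)\to0$ in ${\rm L}^2(\Omega')$. The operator $1_{\Omega'}\pi(\sigma f)$ is Hilbert--Schmidt and $\tilde u_j\psi$ is bounded in ${\rm L}^2$. So a subsequence of $\tilde u_j$ converges in ${\rm L}^2(\Omega')$.

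A diagonal argument gives a limit $u$ in ${\rm L}^2_{\rm loc}$ with $\|u\|_\Omega=1$. It is continuous, because it equals $\pi(\sigma f)(u\psi)$ on $\Omega'$. Passing to the limit in \eqref{limit} for arbitrary $f$ and $\psi$, and comparing kernels, we obtain
\be\label{char}
f(h)\,u(z)=(\sigma f)(h)\,u(zh),\qquad z,h\in G,\quad f\in\CB .
\ee
For each $h$ there is an $f$ with $f(h)\neq0$. Hence $u$ vanishes nowhere, and $u(zh)/u(z)$ does not depend on $z$. Thus $u/u(o)$ is a continuous homomorphism $G\to\mathbb C^\times$. It is trivial on the commutator subgroup $\{y=1\}$, so it equals $y^\theta$. Now \eqref{char} gives $\sigma f=y^{-\theta}f$.
\end{proof}

Note that $\theta$ is determined by $\sigma$, and so is the same for all sequences.

\subsection{Classification in the Euclidean case}

\begin{theorem}\label{rigid}
Let $\epsilon=1$, and let $D$ define an equivariant $\sigma$-twisted spectral triple on $\CB$ of any multiplicity.
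\begin{itemize}
\item[a)] $\sigma=\Id$.
\item[b)] There is a $t>0$ such that
$$
\Tr\big(\pi(f)^*\CE^\alpha e^{-t|D|}\pi(f)\big)=\infty
$$
for all $\alpha\in\R$ and all $f\neq0$. In particular, the triple is not finitely summable, either for the trace or for any of the weights $\Tr(\CE^\alpha\,\cdot)$.
\item[c)] If $\dim V<\infty$, then $c=c_0+c_1$, where $c_0$ and $c_1$ are Hermitian and satisfy \eqref{int}, $c_0$ is Lipschitz, and
\be\label{class}
\lim_{z\to\infty}\|(c_0(z)+i)^{-1}\|=0,\qquad\sup_x\|c_1(x\,\cdot)\|_{\Omega_1}<\infty .
\ee
Conversely, every such symbol defines an equivariant spectral triple.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega=\Omega_1$.

a) We first show that the norms $\|u\|_\Omega$, $u\in\CM$, are unbounded. Suppose not, and fix a unit vector $w\in V_1$. Use \eqref{key} with $\psi=1_\Omega/\mu(\Omega)$ and an averaging element for $(\Omega,\Omega)$. The $V$-valued function $\pi(\sigma f)(\psi\,c(x\,\cdot)w)$ is bounded on $\Omega$ uniformly in $x$, because its scalar products with unit vectors have the form $\pi(\sigma f)(\psi u)$ with $u\in\CM$. Hence $\|c(x\,\cdot)w\|_\Omega$ is bounded, contrary to Lemma~\ref{basic}\,c).

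Next, $\CM$ is invariant under composition with any rotation $k$ about $o$. Indeed, an orientation preserving isometry of $G$ is a left translation followed by a rotation, so $x\,k(z)=k'(x'z)$ for some rotation $k'$ and some $x'\in G$. By \eqref{int} there is a unitary $Y$ with $c(k'z)=Y^*c(z)Y$, and this relation shows that $YV_1\subseteq V_1$. Thus
\be\label{rotate}
\langle v,c(x\,k(z))w\rangle=\langle Yv,c(x'z)Yw\rangle .
\ee

By Lemma~\ref{blowup}, $\sigma f=y^{-\theta}f$, and there are $u_j\in\CM$ with $\|u_j\|_\Omega\to\infty$ and $u_j/\|u_j\|_\Omega\to Cy^\theta$, $C\neq0$. The lemma also applies to $u_j\circ k$, with the same $\theta$. Therefore $y^\theta\circ k$ is a multiple of $y^\theta$, and evaluation at $o$ shows that the two are equal. There is a rotation taking $(y,0)$ to $(1/y,0)$ for all $y$. Hence $\theta=0$.

b) Let $\psi$ be a smooth radial function supported in $\Omega$ with $\int\psi\,d\mu=1$. For $w\in V_1$ put
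$$
c_0(x)w=\int\psi(z)\,c(xz)w\,d\mu(z).
$$
Since $\sigma=\Id$, the estimate \eqref{key} with an averaging element for $(\Omega_1,\Omega_2)$ reads
\be\label{osc}
\|c(x\,\cdot)w-c_0(x)w\|_{\Omega_2}\leq C\|w\| .
\ee
For $h\in\Omega$ we have
$$
c_0(xh)w-c_0(x)w=\int_{\Omega_2}\big(\psi(h^{-1}z)-\psi(z)\big)\big(c(xz)w-c_0(x)w\big)\,d\mu(z),
$$
which has norm at most $Cr(h)\|w\|$. So $c_0(\cdot)w$ is Lipschitz. Fixing a unit vector $w\in V_1$, we conclude that $\|c(x\,\cdot)w\|_\Omega\leq C'(1+r(x))$.

The function $\lambda\mapsto e^{-t\sqrt\lambda}$ is convex. Apply Jensen's inequality first to the spectral measure of $c(z)^2$ in the state $w$, and then to the mean over $x\Omega$. With Lemma~\ref{basic}\,a) and \eqref{fubini}, this bounds the trace from below by a positive multiple of
$$
\int_{|a(x)|\leq1}\exp\big(-t\|c(x\,\cdot)w\|_\Omega\big)\,d\mu(x).
$$
Here we used that $\CE^\alpha\geq e^{-2|\alpha|}$ on $x\Omega$ when $|a(x)|\leq1$. On this slab $e^r\leq C(1+|b|^2)$, so the integral diverges when $2tC'\leq n$. The last assertion follows because $e^{-t|\lambda|}\leq C_{q,t}(1+\lambda^2)^{-q/2}$ for every $q$.

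c) Now $V_1=V$, and $c_0$ is Hermitian and Lipschitz. It is an average of $c$ against a function of the distance, so it satisfies \eqref{int}. By \eqref{osc}, $c_1=c-c_0$ satisfies the second condition in \eqref{class}. If the first failed, $c_0(x_j)w_j$ would be bounded for some $x_j\to\infty$ and unit vectors $w_j$. This contradicts \eqref{osc} and Lemma~\ref{basic}\,c).

Conversely, let $c=c_0+c_1$ be given. As $c$ is Hermitian and locally square integrable, $D$ is self-adjoint and $\CH_0$ is a core. The commutator $[c_0,\pi(f)]$ is bounded as in Theorem~\ref{exist}. By Lemma~\ref{basic}\,b), so are $c_1\pi(f)$ and $\pi(f)c_1\subseteq(c_1\pi(f^*))^*$. Hence $[D,\pi(f)]$ is bounded on a core, which also gives invariance of $\Dom D$. Finally, the resolvent identity yields
$$
\|(c-i)^{-1}\|\leq(1+\|c_1\|)\,\|(c_0-i)^{-1}\|
$$
pointwise. By Lemma~\ref{basic}\,a) and b), $(D-i)^{-1}\pi(f)$ is the norm limit of the Hilbert--Schmidt operators $1_{\Omega_R}(D-i)^{-1}\pi(f)$.
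\end{proof}

The term $c_1$ is a locally bounded perturbation, and $c_0$ is determined by the path $\tau\mapsto c_0(e^{-\tau},0)$, $\tau\geq0$. Any Lipschitz path of Hermitian matrices can occur, provided that it commutes with the stabilizer of this ray, starts at a matrix commuting with $\nu$, and has all eigenvalues tending to infinity in modulus. Indeed, the angular derivatives of the resulting symbol are $O(\tau/\sinh\tau)$.

The obstruction to finite summability persists if the twist also acts on the spinor indices.

\begin{prop}\label{matrix}
Let $\epsilon=1$, $\dim V<\infty$ and $\nu$ unitary. Let $D$ be self-adjoint, equivariant and locally compact, and suppose that $D\pi(f)-\pi(\sigma f)D$ is always bounded for some map $\sigma:\CB\to\CB\otimes\End V$. Then $\Tr\big(\pi(f)^*(1+D^2)^{-q/2}\pi(f)\big)=\infty$ for all $q>0$ and $f\neq0$.
\end{prop}

\begin{proof}
By Lemma~\ref{basic}\,c), $m(x)=\|c(x\,\cdot)\|_{\Omega_1}$ tends to infinity with $x$. Let $x_j\to\infty$. The compactness argument of Lemma~\ref{blowup} applies to the matrix functions $c(x_j\,\cdot)/m(x_j)$. A subsequence converges to a continuous Hermitian $u$ satisfying \eqref{char}, with $\|u\|_{\Omega_1}=1$.

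By \eqref{char} the kernel of $u(z)$ does not depend on $z$, and on its orthogonal complement neither does $u(z)u(zh)^{-1}$. There we have $u(zh)=u(h)u(o)^{-1}u(z)$, and taking adjoints gives $u(zh)=u(hz)$. As $(y,b)$ is conjugate to $(y,\delta b)$ for every $\delta>0$, the function $u$ depends only on $y$. By \eqref{rotate} and compactness of the unitary group of $V$, the same holds for $u\circ k$ for every rotation $k$. So $u$ is constant on all horospheres, and hence constant.

It follows that $m(xh)/m(x)\to1$ as $x\to\infty$, uniformly for $h\in\Omega_1$. Thus $m=O(e^{\delta r})$ for every $\delta>0$. By Jensen's inequality as above, the trace dominates a positive multiple of $\int(1+m^2)^{-q/2}d\mu=\infty$.
\end{proof}

\begin{remark}\label{larger}
Finite summability can be achieved by enlarging the algebra. Let $\Theta=s^{-1}\CD$ as before. For $0<\theta\leq1$ put $D_\theta=s^\theta\Theta$ and $\sigma=\mathrm{Ad}\,s^\theta$, and take the algebra generated by all $\sigma^j(\pi(f))$, $j\in\mathbb Z$. For each generator $F$ the operator $D_\theta F-\sigma(F)D_\theta=s^\theta[\Theta,F]$ is bounded, by \eqref{slow}. Both $D_\theta$ and $s$ commute with $\rho$. By Lemma~\ref{basic}\,a), $(1+D_\theta^2)^{-q/4}\pi(f)$, $f\neq0$, is Hilbert--Schmidt exactly when $q>n/\theta$. This gives dimension $d-1$ for $\CD=D_1$, and dimension $d$ for $\theta=n/d$. By Theorem~\ref{rigid} these twists do not preserve $\pi(\CB)$.
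\end{remark}

\section{Lorentz covariance}\label{sec:5}

\subsection{Non-existence of equivariant triples}

Now let $\epsilon=-1$. The interior of the forward light cone at $o$ is
$$
\Gamma=\{s>1,\ p_0>0\}=\{y+|b|<1\}.
$$
It is a union of complete mass shells, on which $\kk$ integrates to the Lorentz group.

For $d\geq3$, $N_i$ is a multiple of the semisimple element of an $\mathfrak{sl}_2(\R)$-triple. So $\nu(N_i)$ is diagonalizable with real eigenvalues in every finite-dimensional representation. For $d=2$ the same holds for spinors and tensors.

\begin{theorem}\label{lorentz}
Let $\epsilon=-1$.
\begin{itemize}
\item[a)] If $\dim V<\infty$ and $\nu(N_1)$ is diagonalizable, there is no equivariant $\sigma$-twisted spectral triple on $\CH$, for any $\sigma$.
\item[b)] Suppose in addition that the eigenvalues of $\nu(N_1)$ are real. Then on $\Gamma$ the symbol of every $\sigma$-admissible operator commutes with $\nu(\kk)$ and depends only on the Casimir $s$.
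\item[c)] If $\nu$ is unitary, of any dimension, no self-adjoint equivariant operator is locally compact.
\end{itemize}
\end{theorem}

\begin{proof}
We begin by choosing coordinates adapted to $N_1$. Let $e_1$ be the first basis vector of $\R^n$, let $p_\perp=(p_2,\dots,p_n)$, and put
$$
\zeta=p_0+p_1=\frac{|b+e_1|^2-y^2}{2y},\qquad\xi=(s,p_\perp).
$$
We have $\zeta+s=(1+b_1)/y$. On the quadric, $\zeta\neq0$ and $\xi$ determine $p_0-p_1$, and
$$
2\zeta(s+p_0)=(\zeta+s)^2+|p_\perp|^2-1 .
$$
Hence $(\zeta,\xi)$ maps $\Lambda=\{y<1+b_1\}$ diffeomorphically onto $\{\zeta>\max(0,1-s)\}$. In these coordinates $N_1=\zeta\partial_\zeta$, by \eqref{linear}, and $\Gamma=\{\zeta>0,\ s>1\}$.

Let $x_\delta=(\delta,e_1)\in G$. For any ball $\Omega$ we have $x_\delta\Omega\subset\Lambda$ when $\delta$ is small. As $\delta\to0$,
$$
\Phi_\delta(z):=\big(\delta\zeta(x_\delta z),\,\xi(x_\delta z)\big)\;\longrightarrow\;\Phi_0(z)=\frac1y\,(2,-b_1,b_2,\dots,b_n),
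$$
uniformly on balls together with first derivatives. The maps $\Phi_\delta$ are injective on $\Omega$, and $\Phi_0$ is a diffeomorphism onto $(0,\infty)\times\R^n$. The Jacobians are therefore uniformly bounded below. Approximating by continuous functions, we get
\be\label{compose}
F\circ\Phi_\delta\to F\circ\Phi_0\quad\mbox{in }{\rm L}^2(\Omega)
\ee
for every $F$ that is square integrable near $\Phi_0(\Omega)$.

Now let $V$ be as in a) and let $D$ be $\sigma$-admissible. Consider $u=\langle v,cw\rangle$, where $w$ and $v$ are unit eigenvectors of $\nu(N_1)$ and $\nu(N_1)^*$, respectively. Finitely many such coefficients determine $c$. By \eqref{inf}, $N_1u=\lambda u$, where $\lambda$ is a difference of eigenvalues of $\nu(N_1)$. Consequently
\be\label{form}
u=\zeta^\lambda\phi(\xi)\quad\mbox{on }\Lambda,\qquad\phi\in{\rm L}^2_{\rm loc}(\R^n).
\ee
We claim that
\be\label{claim}
u=0\ \mbox{ on }\Gamma\qquad\mbox{if }\ \mathrm{Re}\,\lambda\neq0 .
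\ee

Suppose that $\mathrm{Re}\,\lambda>0$ and $\phi\neq0$. By \eqref{compose},
$$
\delta^\lambda u(x_\delta z)\to(2/y)^\lambda\,\phi(-b_1/y,\,b_2/y,\dots,b_n/y)\quad\mbox{in }{\rm L}^2_{\rm loc}.
$$
On a ball where the limit is nonzero, the norm of $u(x_\delta\,\cdot)$ tends to infinity. By Lemma~\ref{blowup} the limit depends only on $y$. So $\phi$ is a nonzero constant $C$.

Next take $x=(R,0)$ and a ball $\Omega\subset\{y<b_1\}$. Then $x\Omega\subset\Lambda$, and as $R\to\infty$,
$$
R^{-\lambda}u(xz)=C\Big(\frac{|b+e_1/R|^2-y^2}{2y}\Big)^{\!\lambda}\;\longrightarrow\;C\Big(\frac{|b|^2-y^2}{2y}\Big)^{\!\lambda}
$$
uniformly on $\Omega$. Again $\|u(x\,\cdot)\|_\Omega\to\infty$, but this time the limit depends on $b$. This contradicts Lemma~\ref{blowup}, so $\phi=0$. For $\mathrm{Re}\,\lambda<0$ the same argument applies after the reflection $b_1\mapsto-b_1$, which is an automorphism of $G$, preserves $\Gamma$ and reverses $N_1$. This proves \eqref{claim}.

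a) Choose a ball $\Omega\subset\{y<-b_1\}$. Then $\Phi_0(\Omega)\subset\{\zeta>0,\ s>1\}$, and so $x_\delta\Omega\subset\Gamma$ for small $\delta$. On $\Gamma$ only coefficients with $\mathrm{Re}\,\lambda=0$ survive, and for them $|u|=|\phi(\xi)|$ by \eqref{form}. By \eqref{compose}, $\|c(x_\delta\,\cdot)\|_\Omega$ stays bounded while $x_\delta\to\infty$. Lemma~\ref{basic}\,c) shows that $D$ is not locally compact.

b) If the eigenvalues are real, \eqref{claim} says that $[\nu(N_1),c]=0$ on $\Gamma$. The same argument applies to each $N_i$, and these generate $\kk$. By \eqref{inf}, $Xc=0$ on $\Gamma$ for all $X\in\kk$. So $c$ is constant on the mass shells.

c) Take $\Omega$ as in a) and a unit vector $w\in V_1$. Put $e^\tau=1/\delta$ and $w_\delta=e^{-\tau\nu(N_1)}w$. The flow of $N_1$ multiplies $\zeta$ by $e^\tau$. Regarding $c$ on $\Gamma$ as a function of $(\zeta,\xi)$, we obtain from \eqref{int}
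$$
\|c(x_\delta z)w_\delta\|=\|c(\Phi_\delta(z))w\| .
$$
By \eqref{compose} this is bounded in ${\rm L}^2(\Omega)$, and Lemma~\ref{basic}\,c) applies again.
\end{proof}

\subsection{Dependence on $\kappa$ and the classical limit}\label{kappa}

The parameter $\kappa>0$ is restored by replacing $(a,b)$ with $(a/\kappa,b/\kappa)$ and multiplying the Dirac operators by $\kappa$. In the Euclidean case this gives $D_\kappa=\kappa\arsinh(\CD_\kappa/\kappa)$, where
$$
\CD_\kappa=\gamma^0\Big(\kappa\sinh\frac E\kappa+\frac{e^{E/\kappa}P^2}{2\kappa}\Big)+\gamma^jP_j .
$$
Use the variable $g$, and identify $\CH$ with ${\rm L}^2(\R^d,da\,db;V)$ by multiplication with $e^{na/2\kappa}$. As $\kappa\to\infty$, $U(h)$ converges strongly to an ordinary translation, and the matrix function $D_\kappa$ converges locally uniformly to $\gamma^0a+\gamma^jb_j$. So $D_\kappa$ tends to the flat Dirac operator in the strong resolvent sense. Moreover $\|[D_\kappa,U(h)]\|\leq|a(h)|+|b(h)|$ for all $\kappa$. By dominated convergence, in position space
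$$
\pi(f)\to\hat f,\qquad[D_\kappa,\pi(f)]\to-i\gamma^\mu\partial_\mu\hat f
$$
strongly. The right-hand side of \eqref{heat} becomes
$$
C_d\,\omega(ff^*)\prod_{j=0}^{d-1}\Big(t-\frac{d-1-2j}{\kappa}\Big)^{-1},\qquad t>\frac{d-1}\kappa .
$$
The classical dimension is thus the number of poles. In the limit they merge into the flat singularity $t^{-d}$.

In the Lorentzian case $\Gamma$ becomes $\{e^{-a/\kappa}+|b|/\kappa<1\}$, which contains any compact subset of $\{a>|b|\}$ once $\kappa$ is large. Let $V$ be a finite sum of spinor modules. By Theorem~\ref{lorentz}\,b), any limit of admissible symbols, even as distributions, commutes with $\nu(\kk)$ on this cone. The flat Dirac operator does not. It therefore has no $\kappa$-Poincar\'e equivariant deformation with bounded twisted commutators.

\section{Conclusions}\label{sec:6}

In Euclidean signature, $\kappa$-Minkowski space has a spectral geometry with the full quantum symmetry and the correct classical limit. Its real structure resembles that of $SU_q(2)$, which supports the analogy with quantum groups drawn in \cite{DS}. The twisting suggested there does not help, because rotation symmetry forces every twist of $\CB$ to be trivial. The twisted trace enters through the exponential growth of the spectrum instead.

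In Lorentzian signature, boost symmetry is incompatible with the axioms of a twisted spectral triple. An equivariant Lorentzian geometry must give up one of our assumptions. One could enlarge the algebra, as in Remark~\ref{larger}, or allow momenta that are not self-adjoint, or ask for covariance of $D$ only up to a conformal factor. Our results do not decide these cases.

\section{Appendix}

{\sl Equivariance of $\rho_0$.}

\smallskip
Write $h=(\eta,\beta)$, so that in the variable $g$ we have $(U(h)\psi)(y,b)=\psi(y/\eta,(b-\beta)/\eta)$. Substituting $(y,b)\mapsto(\eta y,\beta+\eta b)$ in $N_i$ gives
$$
U(h)^{-1}N_iU(h)=\eta N_i+\sum_j\beta_jM_{ij}+Z,
$$
where
$$
Z=\frac1{2\eta}\big(|\beta|^2+\epsilon(\eta^2-1)\big)\partial_i-\beta_i\Big(y\partial_y+b\cdot\partial+\frac1\eta\,\beta\cdot\partial\Big).
$$
We also have $\eta\partial_\eta U(h)=-U(h)(y\partial_y+b\cdot\partial)$ and $\partial_{\beta_j}U(h)=-\eta^{-1}U(h)\partial_j$. Hence $U(h)Z$ is minus the derivative of $U(h)$ along $N_i$ in the variable $h$. The divergence of $N_i$ with respect to $dh$ is $-n\beta_i$, so integration by parts gives
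$$
N_i\pi(f)=\pi(N_i\triangleright f)+\pi(\CE\triangleright f)N_i+\sum_j\pi(P_j\triangleright f)M_{ij}.
$$
For $M_{ij}$, relation \eqref{cov} holds because spatial rotations are automorphisms of $G$. For the momenta it is the group law.

\bigskip
\noindent{\sl The identities \eqref{Sigma}.}

\smallskip
Put $I_j=\gamma^0\gamma^j$ and $B=\sum_jb_jI_j$, so that $A=1+y+B$. We have $B^*=-B$, $B^2=-|b|^2$ and $A\gamma^0=\gamma^0A^*$. The first identity follows from $A(z^{-1})=A(z)^*/y$. For the second, note that $2y\,\gamma(p)=\gamma^0(1-y+B)A$. Hence
$$
2y\,A\gamma(p)A^{-1}=\gamma^0(1+y-B)(1-y+B)=\gamma^0(1-y^2+|b|^2+2yB),
$$
which equals $-2y\,\gamma(p(z^{-1}))$.

\bigskip
\noindent{\sl Equivariance of $J$.}

\smallskip
We work in the variable $g$, where $(T\psi)(g)=y^n\Sigma(g)K\psi(g^{-1})$. First we show that
\be\label{gauge}
\rho(X)\,\Sigma=\Sigma\,(X+\nu(X)),\qquad X\in\kk .
\ee
For $M_{ij}$ this is the rotation covariance of $A$. For $N_i$, the matrix term in \eqref{rho} is $m_i=\frac12\big(b_i+I_i(B-y)\big)$. Furthermore $\Sigma=A/\sqrt{2y(s+1)}$, $N_iy^{-1/2}=\frac12b_iy^{-1/2}$, and
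$$
N_iA=\tfrac12(|b|^2+y^2-1)I_i-b_i(y+B).
$$
Therefore
$$
N_iA+\tfrac12b_iA+m_iA-A\nu(N_i)=b_i+\tfrac12(I_iB+BI_i)=0,
$$
which proves \eqref{gauge}. Since $K$ commutes with $\nu(\kk)$, formulas \eqref{rho}, \eqref{inversion} and \eqref{gauge} give $T\rho(M_{ij})T^{-1}=\rho(M_{ij})$ and
$$
T\rho(N_i)T^{-1}=y^{-1}\Big(\rho(N_i)-\sum_jb_j\rho(M_{ij})+nb_i\Big).
$$
The right-hand side is $\rho(S(N_i)^*)$, because $S(N_i)=-\CE^{-1}\big(N_i-\sum_jP_jM_{ij}\big)$. For the momenta the assertion is immediate, as the antipode is composition with inversion. This proves Theorem~\ref{real}\,b).

\end{document}
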